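\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Co}{\mathbb{C}}
\newcommand{\Di}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Distances between function modules]{Sharp distance estimates for function modules,\\ and approximation in modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For uniform algebras $A,B$ and strictly positive weights $f,g$, we find the best possible lower bound for the Banach--Mazur distance between $Af$ and $Bg$, in terms of the module distances from $Af$ to $A$ and from $Bg$ to $B$. This sharpens, and extends to pairs of modules, the theorem of Blecher and Jarosz on modules almost isometric to $A$. We also answer two of their questions on Morita equivalence bimodules.
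\end{abstract}

\maketitle

\section{Introduction.}

Let $A$ be a {\em uniform algebra} on a compact Hausdorff space $\Omega$, that is, a closed, unital, point separating subalgebra of $C(\Omega)$. Each strictly positive $f\in C(\Omega)$ gives a closed $A$-submodule $Af$ of $C(\Omega)$. Our subject is the extent to which the Banach space $Af$ remembers the weight $f$. We use the multiplicative Banach--Mazur distance
\[
d(X,Y)=\inf\{\|S\|\,\|S^{-1}\| : S \text{ is a linear isomorphism of } X \text{ onto } Y\},
\]
and call $X$ and $Y$ {\em almost isometric} if $d(X,Y)=1$. If the infimum over $A$-module isomorphisms equals $1$, they are {\em almost $A$-isometric}.

Blecher and Jarosz proved that if $Af$ is almost isometric to $A$, then it is almost $A$-isometric to $A$. When $\Omega$ is the Shilov boundary $\partial A$, this means that $f$ is a uniform limit of moduli of invertible elements of $A$. See \cite[Corollary 4.2]{BJ}; we follow the numbering of the arXiv version. Their argument needs the distortion to be sufficiently small, and its error terms involve $\|f\|\,\|f^{-1}\|$. For two modules over one algebra they state a representation theorem without detailed proof \cite[Theorem 4.7]{BJ}, and they leave aside the case of two algebras.

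In Part A we solve the quantitative problem for two modules over two algebras. Let $\lambda(Af)\in(0,1]$ be the reciprocal of the infimum of $\|S\|\,\|S^{-1}\|$ over the $A$-module isomorphisms $S:A\to Af$, and put
\[
\Delta(r)=\frac{(1+r)^2}{1+r^2}\;,\qquad 0\le r\le 1 .
\]
This function increases from $1$ to $2$. We shall show that if $\lambda_1=\lambda(Af)\le\lambda_2=\lambda(Bg)$, then
\begin{equation}\label{main}
d(Af,Bg)\;\ge\;\Delta\Big(\min\Big\{\lambda_1,\;\frac{\lambda_2-\lambda_1}{1+\lambda_1}\Big\}\Big).
\end{equation}
There is no hypothesis on the algebras, the weights or the underlying compact spaces. {\em For every pair $0<\lambda_1\le\lambda_2\le1$ equality can occur}, even with $A=B$.

The theorem of \cite{BJ} is the case $Bg=A$, $d(Af,A)=1$ of (\ref{main}). The first term in the minimum shows that their result cannot be made uniform in $f$: a module may be as close as we please to $A$ as a Banach space, and as far as we please from $A$ as a module. We also describe when $Af$ and $Bg$ are almost isometric. In particular, this forces $A$ and $B$ to be almost isometric.

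The study of isomorphisms with small bound goes back to Amir \cite{Am} and Cambern \cite{Ca}; for uniform algebras see \cite{J,Ro}. The Amir--Cambern theorem has been extended to Choquet boundaries of function spaces in \cite{CC,DS,RS}, where the conclusion is that the boundaries are homeomorphic. We borrow the second dual method of \cite{Coh,CC}, and the way in which \cite{DS} combines it with a maximum principle. To these we add an exact estimate at each boundary point, and a homotopy which shows that an isomorphism carries suitable generators to generators.

Part B concerns the class $\M_A$ of weights for which $Af$ is a strong Morita equivalence bimodule, in the sense of \cite{BMP}, with inverse $Af^{-1}$. It is asked in \cite[\S 5]{BJ} whether every such weight is a limit of moduli of invertible elements. We give a counterexample which is antisymmetric, and which is `logMorita' without being logmodular. It is asked in \cite[\S 6]{BJ} whether a strong subequivalence bimodule on the maximal ideal space must be a strong Morita equivalence bimodule. Again the answer is no.

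\section{Notations and definitions}

Throughout, $A$ and $B$ are uniform algebras on $\Omega$ and $\Omega'$, the functions $f\in C(\Omega)$ and $g\in C(\Omega')$ are strictly positive, and $X=Af$, $Y=Bg$. We write $M_A$ for the maximal ideal space, $Ch(A)$ for the Choquet boundary, $A^{-1}$ for the invertible group, and $C(\Omega)^+$ for the strictly positive continuous functions. As in \cite{BJ}, we use the following classes on $\Omega$.
\begin{itemize}
\item $H_A$ is the uniform closure of $\{\log|a| : a\in A^{-1}\}$.
\item $\G$ is the uniform closure of the finite sums $\sum|a_i|^2$, $a_i\in A$.
\item $\M_A$ consists of those $f\in C(\Omega)^+$ for which there are finite tuples $H_n,K_n$ of elements of $A$, with $H_n.K_n=1$, such that $\|K_n(\cdot)\|_2\to f$ and $\|H_n(\cdot)\|_2\to f^{-1}$ uniformly. Here $H.K=\sum h_ik_i$.
\end{itemize}
The algebra is {\em logmodular} if $H_A=C_{\mathbb R}(\Omega)$, and {\em logMorita} if $\M_A=C(\Omega)^+$.

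We recall some standard facts (see \cite{Gam}). The set $Ch(A)$ is dense in $\partial A$, and each $a\in A$ attains its norm there. The extreme points of the unit ball of $A^*$ are the unimodular multiples of the evaluations $\delta_x$, $x\in Ch(A)$. For such $x$ there is a net $a_i\in A$ with $a_i(x)=\|a_i\|=1$, which tends to $0$ uniformly off each neighborhood of $x$.

A {\em generator} of $X$ is an element $u$ with $Au=X$; equivalently $u\in A^{-1}f$. For $0\ne u\in X$ put
\[
\lambda(u)=\frac{\min_{\partial A}|u|}{\|u\|}\;.
\]
The module isomorphisms $A\to X$ are the maps $a\mapsto au$ with $u$ a generator. Such a map has norm $\|u\|$, and the nets above show that its inverse has norm $1/\min_{\partial A}|u|$. Therefore
\[
\lambda(X)=\sup\{\lambda(u): u \text{ is a generator of } X\}.
\]
If $\Omega=\partial A$, this reads $\lambda(Af)=\exp(-2\operatorname{dist}(\log f,H_A))$.

For $\xi\in X^{**}$ and $\ell\in X^*$ we write $\ell(\xi)$ for the pairing, and $\xi(x)$ for $\delta_x(\xi)$. Let $x\in Ch(A)$. The {\em peaking net} $a_if/f(x)$ has norms tending to $1$, and converges weak$^*$ in $C(\Omega)^{**}$ to the characteristic function $e_x$ of $\{x\}$. Hence $e_x\in X^{**}$, and
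\begin{equation}\label{split}
\begin{split}
\|\xi\|&=\max\{|\xi(x)|,\ \|\xi-\xi(x)e_x\|\},\\
\|\ell\|&=|\ell(e_x)|+\|\ell-\ell(e_x)\delta_x\| .
\end{split}
\end{equation}
The first identity is inherited from $C(\Omega)^{**}$, and the second follows by duality. Since $e_x(x')=0$ for $x'\neq x$, we also have $\sum_{x\in Ch(A)}|\ell(e_x)|\le\|\ell\|$.

\vspace{3mm}
\begin{center}
Part A.
\end{center}

\section{Isomorphisms with small bound}

We begin with a maximum principle. Call $\xi\in X^{**}$ {\em regular} if its restriction to each nonempty weak$^*$ compact subset of $X^*$ is continuous at a residual set of points of that subset. The regular elements form a linear space, and second adjoints of surjective isomorphisms preserve regularity.

\begin{lemma}\label{max}
Each $e_x$ is regular. If $\xi\in X^{**}$ is regular, then
\[
\sup_{x\in Ch(A)}|\xi(x)|\ge\lambda(X)\,\|\xi\| .
\]
\end{lemma}

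\begin{proof}
By (\ref{split}), $\frac12(\|\ell+n\delta_x\|-\|\ell-n\delta_x\|)\to\operatorname{Re}\ell(e_x)$ uniformly on bounded sets, and similarly for the imaginary part. The norm is weak$^*$ lower semicontinuous, and a bounded semicontinuous function on a compact space is continuous at a residual set of points. So $e_x$ is regular.

We now use \cite[Theorem 1.1]{DS}: if a real affine function on a compact convex set has a point of relative continuity in every nonempty closed subset, and is $\le 0$ on the extreme points, then it is $\le0$ everywhere. It gives $\|\eta\|=\sup_{Ch(A)}|\eta(x)|$ for regular $\eta\in A^{**}$. Let $u$ be a generator of $X$, and let $\eta$ correspond to $\xi$ under the isomorphism $a\mapsto au$. Then $\xi(x)=u(x)\eta(x)$ and $\|\xi\|\le\|u\|\,\|\eta\|$. Thus $\sup_{Ch(A)}|\xi(x)|\ge\lambda(u)\|\xi\|$.
\end{proof}

In the rest of this section $S:X\to Y$ is a surjective isomorphism, $T=S^{-1}$, and
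\begin{equation}\label{norm}
\|T\|=1,\qquad \|S\|=D=\Delta(\rho),\qquad 0\le\rho<1 .
\end{equation}
Note that $DT$ satisfies the same conditions as $S$. The next lemma is the source of the constants.

\begin{lemma}\label{corner}
Let $x\in Ch(A)$ and $y\in Ch(B)$. Write $S^*\delta_y=\alpha\delta_x+\nu$, where $\alpha=(S^{**}e_x)(y)$, and suppose that $|\alpha|\ge1$. Then
\begin{equation}\label{row}
t|\alpha|-\|\nu\|\ \ge\ \frac{D(t-\rho)}{1+\rho}\qquad\text{for } 0\le t\le1 .
\end{equation}
In particular $\|\nu\|\le\rho|\alpha|$.
\end{lemma}

\begin{proof}
We may assume that $\alpha\ge1$. Put $m=\|\nu\|$ and $\gamma=\|S^{**}e_x-\alpha e_y\|$. By (\ref{split}) we have $\alpha+m\le D$, so $m\le D-1<D/2<1$. We shall bound each of $m,\gamma$ in terms of the other, using the nondecreasing function
\[
F(s)=\frac{(D-1)(D-s)}{D+1-2s}\;,\qquad 0\le s<1 .
\]

Suppose that $\ell\in Y^*$, $\|\ell\|=1$, $\ell(e_y)=0$, and $s=\ell(S^{**}e_x)\ge0$. Then $S^*\ell=s\delta_x+\nu'$ with $\|\nu'\|\le D-s$. Since $S^*$ does not decrease norms,
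\[
\alpha+s=\|\alpha\ell-s\delta_y\|\le\|\alpha\nu'-s\nu\|\le\alpha(D-s)+sm .
\]
Thus $s\le(D-1)\alpha/(1+\alpha-m)$. This bound increases with $\alpha$, and $\alpha\le D-m$. Taking the supremum over $\ell$ gives
\[
\gamma\le F(m)\le F(D-1)=\frac{D-1}{3-D}<\frac D2 .
\]

Next choose $\eta\in X^{**}$ with $\|\eta\|\le1$, $\eta(x)=0$ and $\nu(\eta)=m$. Let $c_0=(1-\gamma)/(D-\gamma)$. For $0\le c<c_0$ consider the unit vector
\[
\xi=e_x-c\eta=(1-c)e_x+c(e_x-\eta).
\]
The component of $S^{**}\xi$ complementary to $e_y$ has norm at most $(1-c)\gamma+cD<1$. As $\|S^{**}\xi\|\ge1$, the other component must have norm at least $1$; that is, $\alpha-cm\ge1$. Hence
\begin{equation}\label{alpha}
\alpha\ge1+c_0m .
\end{equation}
Together with $\alpha\le D-m$ this gives $m\le(D-1)/(1+c_0)=F(\gamma)$.

So $s=\max\{m,\gamma\}$ satisfies $s<D/2$ and $s\le F(s)$. The latter inequality says that $2s(D-s)\le D(D-1)$. The left side is strictly increasing on $[0,D/2]$, and equality holds at $s_0=D\rho/(1+\rho)<D/2$. Therefore $m,\gamma\le s_0$. It follows that $c_0\ge c_1$, where
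\[
c_1=\frac{1-s_0}{D-s_0}=\frac{1-\rho}{1+\rho}\;,\qquad 1+c_1s_0=\frac D{1+\rho}\;.
\]
By (\ref{alpha}), for $0\le t\le 1$,
\[
t\alpha-m\ge t-m(1-c_1t)\ge t-s_0(1-c_1t)=\frac{D(t-\rho)}{1+\rho}\;.
\]
The last assertion is the case $t=\rho$.
\end{proof}

The norm of $Y$ need not be attained on $\partial B$, so it is not automatic that each $x$ has a partner $y$ as in the lemma. This is the main point of the next result.

\begin{proposition}\label{bdry}
Assume $(\ref{norm})$, with $\rho<\min\{\lambda(X),\lambda(Y)\}$. There are a homeomorphism $\varphi$ of $Ch(A)$ onto $Ch(B)$, scalars $\alpha_x$ with $1\le|\alpha_x|\le D$, and measures $\sigma_x$ on $\Omega$ with $\|\sigma_x\|\le\rho$, such that
\begin{equation}\label{rep}
(Su)(\varphi(x))=\alpha_x\Big(u(x)+\int u\,d\sigma_x\Big),\qquad u\in X,\ x\in Ch(A).
\end{equation}
Moreover, for nonzero $u\in X$ and $v\in Y$,
\begin{equation}\label{ratio}
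\lambda(Su)\ge\frac{\lambda(u)-\rho}{1+\rho}\;,\qquad \lambda(Tv)\ge\frac{\lambda(v)-\rho}{1+\rho}\;.
\end{equation}
\end{proposition}

\begin{proof}
Fix $x\in Ch(A)$ and put $p=S^{**}e_x$, so that $\|p\|\ge1$. We claim that $|p(y)|=\|p\|$ for some $y\in Ch(B)$.

Suppose not, and let $0<\eps<\min\{\frac12,\lambda(Y)\}$. The set
\[
E=\{y\in Ch(B):|(T^*\delta_x)(e_y)|\ge\eps\}
\]
is finite. The element $p-\sum_{y\in E}p(y)e_y$ is regular, and by (\ref{split}) and our supposition it has norm $\|p\|$. By Lemma \ref{max} there is $y\in Ch(B)\setminus E$ with
\[
k=|p(y)|/\|p\|>\lambda(Y)-\eps .
\]
Put $q=T^{**}e_y$. Then $\|q\|\ge1/D>\frac12$ and $|q(x)|<\eps$, so that $\|q-q(x)e_x\|=\|q\|$.

Choose a scalar $t$ with $|t|=(1+k)\|p\|$ and $|p(y)+t|=\|p\|$. Then $\|p+te_y\|=\|p\|$. The image of $p+te_y$ under $T^{**}$ is $e_x+tq$, which has norm at least $|t|\,\|q\|$. Hence $(1+k)\|q\|\le1$.

Now choose $t$ with $|t|=\|q\|$ and $tp(y)\ge0$. Then $\|q+te_x\|\le\|q\|+\eps$. The image of $q+te_x$ under $S^{**}$ is $e_y+tp$, whose value at $y$ is at least $1+k\|q\|$. Hence $1+k\|q\|\le D(\|q\|+\eps)$. Combining the two estimates,
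\[
1+2k\le\|q\|^{-1}+k\le D+4\eps .
\]
Letting $\eps\to0$ gives $1+2\lambda(Y)\le D\le1+2\rho$, a contradiction. This proves the claim.

Let $\varphi(x)$ be a point $y$ as in the claim. Lemma \ref{corner} and the Hahn--Banach theorem give (\ref{rep}). The same argument for $DT$ gives a map $\psi:Ch(B)\to Ch(A)$ such that
\begin{equation}\label{back}
T^*\delta_{\psi(y)}=\beta_y\delta_y+\nu_y,\qquad |\beta_y|\ge 1/D,\quad \|\nu_y\|\le\min\{\rho|\beta_y|,\,1-|\beta_y|\}.
\end{equation}
Take $y=\varphi(x)$ and apply this functional to $p$. We get $e_x(\psi(y))=\beta_yp(y)+\nu_y(p)$, which is nonzero since $|p(y)|=\|p\|$. So $\psi(\varphi(x))=x$, and by symmetry $\psi=\varphi^{-1}$.

For continuity, let $V$ be a neighborhood of $y=\varphi(x)$, and let $v_i\in Y$ be a peaking net at $y$. Then $(Tv_i)(x)\to\beta_y$. Since $1/D>\frac12$, it follows from (\ref{back}) that for large $i$ we have $|(Tv_i)(x)|>\frac12$, while $|(Tv_i)(x')|<\frac12$ for all $x'\in Ch(A)$ with $\varphi(x')\notin V$. Thus $\varphi$ is continuous, and so by symmetry is $\psi$.

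Finally let $\|u\|=1$. By (\ref{row}) with $t=\lambda(u)$, we have $|Su|\ge D(\lambda(u)-\rho)/(1+\rho)$ on $Ch(B)$. As $\|Su\|\le D$, we obtain the first inequality in (\ref{ratio}). The second is symmetric.
\end{proof}

So far we have only used the boundary. To recognize a generator we must also exclude zeros elsewhere in the maximal ideal space. We do this by a homotopy. It is controlled by a fact familiar from complex hyperbolic geometry: a Hermitian form which is nonpositive on a hyperplane is concave on each translate of that hyperplane.

\begin{proposition}\label{gen}
In the situation of Proposition \ref{bdry}, let $u_0$ and $v$ be generators of $X$ and $Y$ respectively, and put $u_1=Tv$. If $\lambda(u_0)>\rho$ and $\lambda(u_1)>\rho$, then $u_1$ is a generator of $X$, and $Su_0$ is a generator of $Y$.
\end{proposition}

\begin{proof}
Write $Su_0=bv$ with $b\in B$, and define $\Psi_t:A\to Y$ by
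\[
\Psi_t(a)=(1-t)\,S(au_0)+t\,b\,S(au_1),\qquad 0\le t\le1 .
\]
We shall show that these operators are bounded below, uniformly in $t$. Fix $0<\kappa<1$ with $\kappa\lambda(u_j)\ge\rho$ for $j=0,1$.

Given $a\in A$, choose $x\in Ch(A)$ with $|a(x)|=\|a\|$. Put $y=\varphi(x)$, $\ell=S^*\delta_y$, $\alpha=\alpha_x$ and $\sigma=\sigma_x$. Then
\[
\Psi_t(a)(y)=\ell(aw),\qquad\text{where } w=(1-t)u_0+t\,b(y)u_1 .
\]
Notice that $\ell(u_0)=b(y)v(y)=\ell(b(y)u_1)$. Consider the Hermitian form
\[
Q(u)=\kappa^2|u(x)|^2-\rho\int|u|^2\,d|\sigma|,\qquad u\in X .
\]
By the choice of $\kappa$ we have $Q(u_0)\ge0$ and $Q(u_1)\ge0$. If $\ell(u)=0$, then (\ref{rep}) and the Cauchy--Schwarz inequality give $|u(x)|^2\le\rho\int|u|^2d|\sigma|$, so that $Q(u)\le0$. Therefore
\[
Q(w)=(1-t)Q(u_0)+t|b(y)|^2Q(u_1)-t(1-t)\,Q(u_0-b(y)u_1)\ge0 .
\]
By Cauchy--Schwarz again, $\int|w|\,d|\sigma|\le\kappa|w(x)|$. Now (\ref{rep}) yields
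\[
|\ell(aw)|\ge(1-\kappa)|\alpha w(x)|\,\|a\|
\]
and
\[
(1+\kappa)|\alpha w(x)|\ge|\ell(w)|=|\ell(u_0)|\ge(1-\kappa)|u_0(x)| .
\]
Hence
\[
\|\Psi_t(a)\|\ge\frac{(1-\kappa)^2}{1+\kappa}\,\Big(\min_{\partial A}|u_0|\Big)\,\|a\| .
\]

The operator $\Psi_0$ is invertible. By the uniform lower bound and the Neumann series, invertibility passes from $\Psi_t$ to $\Psi_{t'}$ whenever $|t-t'|$ is less than a fixed positive number. So $\Psi_1$ is onto; that is, $b\,S(Au_1)=Y$. In particular $v\in bY$, so $b\in B^{-1}$ and $Su_0$ is a generator. Then $S(Au_1)=Y$, and so $Au_1=X$.
\end{proof}

\section{Almost isometries.}

We can now state the main result.

\begin{theorem}\label{thm}
Let $A$ and $B$ be uniform algebras on compact spaces $\Omega$ and $\Omega'$, and let $f\in C(\Omega)^+$, $g\in C(\Omega')^+$. If $\lambda_1=\lambda(Af)\le\lambda_2=\lambda(Bg)$, then
\[
d(Af,Bg)\ge\Delta(r),\qquad\text{where } r=\min\Big\{\lambda_1,\ \frac{\lambda_2-\lambda_1}{1+\lambda_1}\Big\}.
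\]
Moreover, there is a separable uniform algebra $A$ such that, whenever $0<\lambda_1\le\lambda_2\le1$, one can find $f,g\in C(\partial A)^+$ with
\[
\lambda(Af)=\lambda_1,\qquad\lambda(Ag)=\lambda_2,\qquad d(Af,Ag)=\Delta(r).
\]
If $\lambda_2=1$ one may take $g=1$.
\end{theorem}

We draw two corollaries first, and prove the theorem afterwards.

\begin{corollary}\label{one}
Let $\delta=1/\lambda(Af)$ be the module distance from $A$ to $Af$. For every uniform algebra $B$,
\begin{equation}\label{single}
d(Af,B)\ \ge\ 1+\frac{\min\{\delta^2-1,\ 2\delta\}}{\delta^2+1}\;.
\end{equation}
For each $\delta\ge1$ equality can occur with $B=A$. In particular, $Af$ is almost isometric to some uniform algebra if and only if it is almost $A$-isometric to $A$.
\end{corollary}

\begin{proof}
Take $g=1$, $\lambda_2=1$ and $\lambda_1=1/\delta$ in the theorem.
\end{proof}

Thus if $D=d(Af,B)$ is less than $1+2\delta/(\delta^2+1)$, then $\delta\le\sqrt{D/(2-D)}$. The right side of (\ref{single}) increases to $1+1/\sqrt2$ at $\delta=1+\sqrt2$, and then decreases to $1$. Consequently no bound for $\delta$ in terms of $d(Af,A)$ alone is possible, however close this distance is to $1$.

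The next corollary is the almost isometric counterpart of the description of isometries in \cite[Theorem 3.4]{BJ}.

\begin{corollary}\label{two}
Suppose that $Af$ and $Bg$ are almost isometric. Then $\lambda(Af)=\lambda(Bg)$. Also, for each $\eps>0$ there are a homeomorphism $\varphi:Ch(A)\to Ch(B)$, a linear bijection $U:A\to B$ with $U1=1$, and an element $b\in B^{-1}$, such that
\begin{itemize}
\item[(i)] $|(Ua)(\varphi(x))-a(x)|\le\eps\|a\|$ for $a\in A$, $x\in Ch(A)$,
\item[(ii)] $\big|\,|(bg)(\varphi(x))|-f(x)\big|\le\eps$ for $x\in Ch(A)$.
\end{itemize}
In particular $A$ and $B$ are almost isometric.

Conversely, if $\Omega=\partial A$ and $\Omega'=\partial B$, and if such $\varphi,U,b$ exist for every $\eps>0$, then $Af$ and $Bg$ are almost isometric.
\end{corollary}

\begin{proof}
The first assertion is immediate from the theorem. Take $S$ as in (\ref{norm}), with $\rho$ so small that $\rho<\lambda(f)$ and $\rho<(\lambda(g)-\rho)/(1+\rho)$. By (\ref{ratio}), Proposition \ref{gen} applies with $u_0=f$ and $v=g$. So $Sf=bg$ with $b\in B^{-1}$, and $Ua=S(af)/(bg)$ is a unital linear bijection of $A$ onto $B$. By (\ref{rep}),
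\[
|(Ua)(\varphi(x))-a(x)|=\left|\frac{\int(a-a(x))f\,d\sigma_x}{f(x)+\int f\,d\sigma_x}\right|\le\frac{2\rho\,\|a\|}{\lambda(f)-\rho}\;,
\]
and $|(bg)(\varphi(x))|$ lies between $f(x)-\rho\|f\|$ and $D(f(x)+\rho\|f\|)$. For small $\rho$ we get (i) and (ii). By (i), $(1-\eps)\|a\|\le\|Ua\|\le(1+\eps)\|a\|$.

For the converse, $af\mapsto(Ua)bg$ is a linear bijection of $Af$ onto $Bg$. The norms of these spaces may now be computed on the Choquet boundaries. By (i) and (ii), the norms of $af$ and $(Ua)bg$ differ by at most $\eps(1+\eps+\|f\|)\,\|f^{-1}\|\,\|af\|$.
\end{proof}

\begin{proof}[Proof of the Theorem.]
Suppose that $d(X,Y)<\Delta(r)$. Then there is an $S$ satisfying (\ref{norm}) with $\rho<r$. Since $\rho<\lambda_1\le\lambda_2$, Proposition \ref{bdry} applies, and $X$ has a generator $u_0$ with $\lambda(u_0)>\rho$. The inequality $\rho<(\lambda_2-\lambda_1)/(1+\lambda_1)$ is the same as $(\lambda_2-\rho)/(1+\rho)>\lambda_1$. So by (\ref{ratio}) there is a generator $v$ of $Y$ with
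\[
\lambda(Tv)>\lambda_1>\rho .
\]
By Proposition \ref{gen}, $Tv$ is a generator of $X$. This contradicts $\lambda(X)=\lambda_1$, and proves the inequality.

For the examples we glue disks together at their centers; compare the identification of two points in \cite[Theorem 6.4]{BJ}. All direct sums have the maximum norm. Let $A(\Di)$ be the disk algebra. For a vector $c=(c_1,\dots,c_n)$ with positive entries, put
\[
W(c)=\{(a_1,\dots,a_n)\in A(\Di)^n:(a_1(0),\dots,a_n(0))\in\Co\, c\}.
\]
Then $W_n=W(1,\dots,1)$ is a uniform algebra whose Shilov boundary consists of $n$ circles. Also $W(c)=W_nf_c$, where $f_c$ equals $c_j$ on the $j$th circle. If $(h_j)\in W_n^{-1}$, then the common value $|h_j(0)|$ lies between the minimum and the maximum of each $|h_j|$ on $\T$. It follows that
\[
\lambda(W(c))=\min_j c_j\big/\max_j c_j .
\]
For a finite direct sum of modules, over the direct sum of their algebras, $\lambda$ is the minimum of its values on the summands. This is because generators of the summands may be rescaled independently.

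Let $(n_k)=(1,2,3,1,2,3,\dots)$. Let $A$ consist of the sequences $(a_k)$, $a_k\in W_{n_k}$, such that $\|a_k-\zeta\|\to0$ for some constant $\zeta$. This is a separable uniform algebra, and a rearrangement of coordinates identifies $A\oplus W_n$ with $A$ for $n\le3$. Hence the direct sum of $A$ with finitely many spaces $W(c)$, each with $n\le 3$, is a module $Af$ with $f\in C(\partial A)^+$. If all the entries of all these vectors $c$ are $1$, then $f=1$.

For $0\le s\le1$ consider the operator on $A(\Di)^2$ given by
\[
R_s=\frac1{1+s}\begin{bmatrix}1&-s\\ s&1\end{bmatrix},\qquad R_s^{-1}=\frac{1+s}{1+s^2}\begin{bmatrix}1&s\\ -s&1\end{bmatrix}.
\]
Clearly $\|R_s\|\le1$ and $\|R_s^{-1}\|\le\Delta(s)$.

Suppose first that $r=(\lambda_2-\lambda_1)/(1+\lambda_1)$. Then $R_r\oplus I$ maps $W(\lambda_2,1,1)$ onto $W(\lambda_1,\tau,1)$, where $\tau=(1+r\lambda_2)/(1+r)\in[\lambda_2,1]$. We take
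\[
Af=A\oplus W(\lambda_1,\tau,1),\qquad Ag=A\oplus W(\lambda_2,1,1).
\]
Suppose instead that $r=\lambda_1$. Then $R_r$ maps $W(\lambda_1,1)$ onto $zA(\Di)\oplus A(\Di)$, which is isometric to $W_1\oplus W_1$. We take
\[
Af=A\oplus W(\lambda_2,1)\oplus W(\lambda_1,1),\qquad Ag=A\oplus W(\lambda_2,1)\oplus W_1\oplus W_1 .
\]
In either case $\lambda(Af)=\lambda_1$, $\lambda(Ag)=\lambda_2$ and $d(Af,Ag)\le\Delta(r)$, and $g=1$ if $\lambda_2=1$. Equality follows from the first part.
\end{proof}

\vspace{3mm}
\begin{center}
Part B.
\end{center}

\section{Two questions on equivalence bimodules}

By \cite[Proposition 6.2]{BJ}, $Af$ is a strong Morita equivalence bimodule (with inverse $Af^{-1}$) exactly when $f\in\M_A$, and is one of rank one exactly when $\log f\in H_A$. It is a strong subequivalence bimodule exactly when $f^2$ and $f^{-2}$ both lie in $\G$. Thus the two questions from \cite{BJ} are whether $\log\M_A=H_A$, and whether $f^{\pm2}\in\G$ implies $f\in\M_A$ when $\Omega=M_A$.

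Both counterexamples follow Cole's plan \cite{Col} of adjoining solutions of equations, and then averaging over a compact group. In the first we adjoin solutions of $H.K=1$, and what matters is that the group is simply connected.

\begin{theorem}\label{logm}
There is an antisymmetric uniform algebra $A$ on a compact metric space $\Omega$ which is logMorita but not logmodular. For every $0<t<1$ there is an $f\in\M_A$ with $\lambda(Af)=t$. The strong Morita equivalence bimodule $Af$ is not of rank one, and is not almost isometric to any uniform algebra.
\end{theorem}

\begin{proof}
Let
\[
V_n=\{(u,v)\in\Co^2\times\Co^2: u.v=1,\ \|u\|_2\le1+\tfrac1n,\ \|v\|_2\le1+\tfrac1n\}.
\]
Making the inequalities strict defines a complex manifold $V_n^\circ$. Write $v=\bar u/\|u\|_2^2+\zeta(-u_2,u_1)$, so that $\|v\|_2^2=\|u\|_2^{-2}+|\zeta|^2\|u\|_2^2$. We see that $V_n^\circ$ is a disk bundle over a spherical shell, and that it is connected and dense in $V_n$.

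Put $\Omega_n=\bar\Di\times V_1\times\dots\times V_n$ and $\Omega=\bar\Di\times\prod_nV_n$, and regard $C(\Omega_n)$ as a subalgebra of $C(\Omega)$. By separability we may choose $p_n\in C(\Omega_{n-1})^+$ so that every element of $C(\Omega)^+$ is the uniform limit of a subsequence of $(p_n)$. With $(u,v)$ the coordinate in $V_n$, define
\[
K_n=p_nu,\qquad H_n=v/p_n .
\]
Let $A_0=A(\Di)$, and let $A_n$ be the uniform algebra on $\Omega_n$ generated by $A_{n-1}$ and the entries of $K_n$ and $H_n$. Let $A$ be the closure of $\bigcup A_n$. Since $u.v=1$, both $\|u\|_2$ and $\|v\|_2$ lie between $(1+\frac1n)^{-1}$ and $1+\frac1n$. As $H_n.K_n=1$, the algebra $A$ is logMorita. In particular $\Omega=\partial A$, by \cite[Theorem 5.6]{BJ}.

The group $G=SU(2)$ acts on $V_n$ by $\gamma(u,v)=(\gamma u,\bar\gamma v)$. It therefore acts on $\Omega_n$ through the last coordinate, and this action preserves $A_n$. The orbit of $o=((1,0),(1,0))$ is the sphere $\{(u,\bar u):\|u\|_2=1\}$. Define $E_n:C(\Omega_n)\to C(\Omega_{n-1})$ by
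\[
(E_nF)(\omega)=\int_GF(\omega,\gamma o)\,d\gamma .
\]
A monomial of degree $j$ in $K_n$ and degree $k$ in $H_n$ is sent to $0$ if $j\ne k$, and to a constant if $j=k$. Hence $E_nA_n\subset A_{n-1}$. Integrating in this way over all the coordinates after the $n$th gives positive unital projections $P_n:C(\Omega)\to C(\Omega_n)$, with $P_nA\subset A_n$ and $P_nF\to F$ uniformly.

A real function $a\in A_n$ is holomorphic, and so constant, on each set $\{\omega\}\times V_n^\circ$. Thus $a=E_na\in A_{n-1}$, and by induction $a$ is constant. Applying this to $P_na$ for real $a\in A$, we see that $A$ is antisymmetric.

We claim that if $a\in A_n^{-1}$, then $E_n\log|a|=\log|b|$ for some $b\in A_{n-1}^{-1}$. The map $\exp:A_n\to\exp A_n$ is a covering, and $G$ is simply connected. So there is a continuous map $\gamma\mapsto l_\gamma\in A_n$ with $l_1=0$ and $a\circ\gamma=ae^{l_\gamma}$. Uniqueness of lifts gives $l_{\gamma\gamma'}=l_{\gamma'}+l_\gamma\circ\gamma'$. On integrating over $\gamma$, we find that
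\[
c=a\exp\Big(\int_Gl_\gamma\,d\gamma\Big)\in A_n^{-1}
\]
is $G$-invariant. Hence $b=c(\cdot,o)$ equals $E_nc$, and $1/b=E_n(1/c)$. So $b\in A_{n-1}^{-1}$, and $\log|b|=\int_G\log|a(\cdot,\gamma o)|\,d\gamma$, as claimed.

Since $\bigcup A_n^{-1}$ is dense in $A^{-1}$, the claim shows that $P_0\log|a|$ is harmonic in $\Di$ for every $a\in A^{-1}$. Let $f=t^{1-|z|}$, where $z$ is the coordinate in $\bar\Di$. The mean of $P_0\log|af|=P_0\log|a|+\log f$ over $\T$ exceeds its value at $0$ by $\log(1/t)$. So the oscillation of $\log|af|$ on $\Omega$ is at least $\log(1/t)$, with equality for $a=1$. Thus $\lambda(Af)=t$, and $\log f\notin H_A$. The last assertion follows from Corollary \ref{one}.
\end{proof}

In the second example we adjoin roots of high order, whose moduli are nearly constant away from their zeros. A similar device occurs in Cole's counterexample to the corona problem; see \cite{Gam2}.

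\begin{theorem}\label{sub}
There are a uniform algebra $A$ on $\Omega=M_A$, and a function $f\in C(\Omega)^+$, such that $f^2$ and $f^{-2}$ lie in $\G$ but $f\notin\M_A$.
\end{theorem}

\begin{proof}
Let $R=\{\frac12\le|z|\le2\}$, and let $A(R)$ be the uniform closure of the Laurent polynomials on $R$. Let $I$ be the set of pairs $(N,c)$ with $N\ge2$ an integer and $c^N=1$. Consider the compact space
\[
\Omega=\big\{(z,(w_i)_{i\in I}): z\in R,\ \ w_{N,c}^{2N}=z^N(z-c)\ \text{ for all } (N,c)\in I\big\},
\]
and the uniform algebra $A$ generated by $z$, $1/z$ and the $w_i$. The values of a character of $A$ at $z$ and the $w_i$ form a point of $\Omega$, so $M_A=\Omega$. Put $f=|z|^{1/2}$.

We have $|w_{N,c}|^2=|z|\,|z-c|^{1/N}$. For $z\in R$, all $N$th roots of unity satisfy $|z-c|\le3$, and all but at most one satisfy $|z-c|\ge\sin(\pi/N)\ge2/N$. Hence, uniformly as $N\to\infty$,
\[
\frac1N\sum_c|w_{N,c}|^2\to f^2,\qquad\frac1N\sum_c|w_{N,c}/z|^2\to f^{-2}.
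\]
So $f^{\pm2}\in\G$.

Let $\Gamma$ be the compact abelian group which multiplies the coordinates $w_{N,c}$, independently, by $2N$th roots of unity. For a character $\chi$ of $\Gamma$ and $a\in A$, put $a_\chi=\int_\Gamma\overline{\chi(\gamma)}\,a\circ\gamma\,d\gamma$. Write $\chi(\gamma)=\prod\gamma_i^{k_i}$, a finite product with $0\le k_{N,c}<2N$. By the defining equations, $a_\chi$ is a uniform limit of functions $q(z)\prod w_i^{k_i}$ with $q$ a Laurent polynomial. Thus the invariant elements of $A$ belong to $A(R)$. Also, if $\chi\ne1$ then $a_\chi$ vanishes above some point of $\T$.

Suppose that $f\in\M_A$. Given $\eps>0$, there are tuples $H,K$ with $H.K=1$, $\|K(\cdot)\|_2\le(1+\eps)f$ and $\|H(\cdot)\|_2\le(1+\eps)/f$. The functions $p_\chi=H_{\bar\chi}.K_\chi$ are invariant, and so lie in $A(R)$. Parseval's identity on $\Gamma$ and the Cauchy--Schwarz inequality show that on $R$
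\[
\sum_\chi p_\chi=1,\qquad\sum_\chi|p_\chi|\le(1+\eps)^2 .
\]
Since $\sum|p_\chi|\ge\big|\sum\operatorname{Re}p_\chi+i\sum|\operatorname{Im}p_\chi|\big|$, we deduce that
\[
\sum_\chi|\operatorname{Im}p_\chi|\le\eta,\qquad\text{where } \eta=((1+\eps)^4-1)^{1/2}.
\]
For $\chi\ne1$ the function $p_\chi$ has a zero on $\T$. The interior gradient estimate for the harmonic function $\operatorname{Im}p_\chi$ therefore gives
\[
|p_\chi(1)|\le\pi\max_{\T}|p_\chi'|\le C\int_R|\operatorname{Im}p_\chi| ,
\]
where the integral is with respect to area and $C$ is an absolute constant. Summing over $\chi\neq1$, we get $|1-p_1(1)|\le C\eta\operatorname{area}(R)$.

The invariant parts $H_1,K_1$ are tuples in $A(R)$ which obey the same bounds as $H,K$. So $k_\eps(z)=H_1(1).K_1(z)$ is holomorphic inside $R$, with $|k_\eps(z)|\le(1+\eps)^2|z|^{1/2}$, and $k_\eps(1)=p_1(1)\to1$ as $\eps\to0$. A normal family argument gives a holomorphic $k$ with $|k(z)^2/z|\le1$ and $k(1)=1$. By the maximum principle $k(z)^2=z$, which is impossible on an annulus about $0$.
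\end{proof}

\end{document}
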